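\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\HM}{\mathbb{H}}
\newcommand{\PM}{\mathbb{P}}
\newcommand{\Ca}{\mathbb{O}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\f}{\varphi}
\newcommand{\la}{\langle}
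\newcommand{\ra}{\rangle}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\theoremstyle{definition}
\newtheorem{ede}[epr]{Definition}
\newtheorem{ere}[epr]{Remark}
\newtheorem{exe}[epr]{Example}

\title{Parallel even Clifford structures and the Bianchi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Moroianu and Semmelmann, of complete simply connected Riemannian manifolds with a parallel even Clifford structure. It uses neither the Berger--Simons holonomy theorem nor Cartan's classification of symmetric spaces. In rank $r\ge5$ and dimension $n>8$, one contraction of the first Bianchi identity shows that the curvature tensor is determined by the scalar curvature, and that a non-flat manifold with $r\ne5,6,8$ has dimension $n=16(r-8)$. The Hurwitz--Radon condition then gives $r-8=1,2,4$ or $8$, which are the cases of the four Rosenfeld planes.

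\bigskip

\noindent
2020 {\it Mathematics Subject Classification}: Primary 53C26, 53C29, 53C35, 15A66.

\medskip
\noindent{\it Keywords:} even Clifford structure, Bianchi identity, symmetric spaces, Rosenfeld planes.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to derive the classification of {\em parallel even Clifford structures} \cite[Theorem 2.14]{MS} from a single curvature identity.

Informally, an even Clifford structure of rank $r$ on a Riemannian manifold $M^n$ makes each tangent space a module over the even Clifford algebra of an auxiliary Euclidean space of dimension $r$. Parallel structures of rank $2$, $3$ and $4$ are another way of describing K\"ahler manifolds, quaternion-K\"ahler manifolds and products of two quaternion-K\"ahler manifolds. In higher rank a non-flat manifold is either $8$-dimensional or locally symmetric, and the symmetric spaces which occur are three series of Grassmannians, the four Rosenfeld planes, and their duals.

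Two derivations of this list are known to us. Moroianu and Semmelmann \cite{MS} show that for $r\ge5$, $n>8$ a non-flat manifold is Einstein and irreducible, and that $\so(r)$ is an ideal of its holonomy algebra. They then apply the Berger--Simons theorem and go through Cartan's tables. Their treatment of flat structures also relies on the Berger--Simons theorem. Earlier, de Wit, Tollst\'en and Nicolai \cite{WTN} had found the non-compact spaces of the list as targets of three-dimensional supergravity, where the curvature of the auxiliary bundle is prescribed. They restrict $r$ and $n$ by studying the part of the holonomy group which commutes with $\so(r)$, and they too conclude with the holonomy theorem and the list of symmetric spaces. For related results on homogeneous spaces, see \cite{MP} and \cite{MS2}.

The core of the present proof is Lemma \ref{key}, a formula for the curvature operator on a product of $p$ Clifford generators, $p\equiv2\pmod 4$. We use it twice. For $p=2$, combined with the short Lemma \ref{flat}, it shows that when $r\ge5$ and $n>8$ the curvature tensor is determined by its scalar curvature. This gives local symmetry and uniqueness together. For $p=6$ it shows that, in the non-flat case with $r\neq 5,6,8$,
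$$n=16(r-8).$$
A Clifford module of this dimension exists only if $r-8\in\{1,2,4,8\}$. We never need to prove irreducibility or to determine a holonomy group.

Several of the ideas have a history. The case $p=2$ of Lemma \ref{key}, and the solution of the resulting linear system, are essentially in the proof of \cite[Proposition 2.10]{MS}. The treatment of ranks $r\le4$ and the translation into holonomy also follow \cite{MS}. Contraction with Clifford elements of degrees $2$ and $6$ is the device by which Green, Schwarz and Witten \cite[Appendix 6.A]{GSW} verify the Jacobi identity of $\E_8$. Here it is applied to an unknown curvature tensor on an arbitrary module, as an obstruction. Deducing local symmetry from the scarcity of curvature tensors goes back to Berger \cite{Ber}; see \cite{BG} for $\Spin(9)$. The relation between the ranks $9,10,12,16$ and the division algebras is familiar from the construction of the examples \cite{Baez}, \cite{DE}.

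Section \ref{s2} contains the definitions and the low ranks. Section \ref{s3} proves the classification, which is stated as Theorem \ref{class}. Besides basic Riemannian geometry, it uses the structure of real Clifford algebras and, for existence, the isotropy representations of the spaces named in the theorem. In the Appendix we decide when the auxiliary bundle is globally defined, which sharpens the indications in \cite{MS}.

\section{Even Clifford structures}\label{s2}

Let $\PSO(r)$ denote $\SO(r)/\{\pm I\}$ for even $r$ and $\SO(r)$ for odd $r$. As in \cite{HM}, a {\em projective} Euclidean bundle $E$ of rank $r$ is a principal $\PSO(r)$-bundle. It comes locally from an oriented Euclidean vector bundle, and the bundles $\Lambda^2E\subset\Cl^0(E)$ are globally defined. We call $E$ {\em linear} if it lifts globally to $\SO(r)$, and {\em strictly projective} otherwise.

\begin{ede}[\cite{MS}]
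An {\em even Clifford structure} of rank $r\ge2$ on a Riemannian manifold $M^n$ consists of a projective Euclidean bundle $E$ of rank $r$ and a morphism of unital algebra bundles $\f:\Cl^0(E)\to\End(TM)$ under which $\Lambda^2E$ acts skew-symmetrically. The structure is {\em parallel} if $E$ is endowed with a connection for which $\f$ is parallel, and {\em flat} if moreover this connection is flat.
\end{ede}

\subsection{Clifford modules}
We recall the following from \cite[Ch.~I]{LM}. Let $e_1,\dots,e_r$ be the standard generators of $\Cl_r$, with $e_i^2=-1$. The algebra $\Cl^0_r\simeq\Cl_{r-1}$ is simple unless $4$ divides $r$. In that case it is the sum of two simple ideals, on which the central element $\omega=e_1\cdots e_r$ acts as $+1$ and $-1$. For $r=5,6,7,8$ it is $\HM(2)$, $\CM(4)$, $\RM(8)$, $\RM(8)\oplus\RM(8)$. Its irreducible real modules have dimension $N_0(r)$, where
\begin{equation}\label{N0}
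N_0(1),\dots,N_0(8)=1,2,4,4,8,8,8,8,\qquad N_0(r+8)=16N_0(r).
\end{equation}

By a {\em module} we mean a Euclidean space $V$ of dimension $n>0$ with a unital morphism $\f:\Cl^0_r\to\End(V)$ such that the $J_{ij}:=\f(e_ie_j)$, $i\ne j$, are skew-symmetric. For a subset $I=\{i_1<\dots<i_p\}$ of $\{1,\dots,r\}$ with $p$ even, put $J_I:=\f(e_{i_1}\cdots e_{i_p})$. For $r$ even, put $v:=\f(\omega)$.

As a product of $p/2$ commuting orthogonal complex structures, $J_I$ is a skew-symmetric complex structure if $p\equiv2\pmod4$, and a symmetric involution if $p\equiv0\pmod4$. We have $J_IJ_K=\pm J_{I\triangle K}$. Moreover, $J_{ij}$ anti-commutes with $J_I$ if exactly one of $i,j$ lies in $I$, and commutes with it otherwise.

Let $\kk$ be the Lie algebra spanned by the $J_{ij}$, let $\cc$ be its centralizer in $\so(V)$, and set $\hh:=\kk+\cc$. The elements of $\cc$ commute with every $J_I$. We endow $\End(V)$ with the scalar product $\la A,B\ra=\tr(A^*B)$.

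\begin{elem}\label{orth}
Let $I$ be a non-empty proper subset of $\{1,\dots,r\}$ of even cardinality, and let $T\in\End(V)$ commute with $\kk$. Then $J_IT$ is orthogonal to $\cc$, and it is orthogonal to $J_{kl}$ unless $\{k,l\}$ is $I$ or the complement of $I$.
\end{elem}

\begin{proof}
Each of these scalar products has the form $\pm\tr(J_LT')$, where $L$ is non-empty and proper and $T'$ commutes with $\kk$. Conjugation by $J_{ab}$, with $a\in L$ and $b\notin L$, changes the sign of $J_LT'$. Hence the trace vanishes.
\end{proof}

For $r\ge5$ it follows that the $J_{ij}$, $i<j$, are orthogonal to each other and to $\cc$. They have square norm $n$. Thus $\kk\simeq\so(r)$ and $\hh=\kk\oplus\cc$. Since all derivations of $\so(r)$ are inner, $\hh$ is the normalizer of $\kk$ in $\so(V)$.

\subsection{Low rank}
From now on $M$ is complete and simply connected. A {\em quaternion-K\"ahler} (QK) structure is a parallel sub-bundle $S\subset\End(TM)$ locally spanned by three orthogonal complex structures satisfying the quaternion relations. This includes hyper-K\"ahler manifolds, and all oriented $4$-manifolds with $S=\Lambda^2_+M$.

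\begin{exe}\label{r2}
For $r=2$, the section $\omega$ is parallel for every connection on $E$, and $\f$ is determined by the almost Hermitian structure $v=\f(\omega)$. So $\f$ is parallel exactly when $v$ is K\"ahler. The bundle $E$ and its connection can be chosen freely, flat or not.
\end{exe}

\begin{exe}\label{r3}
For $r=3$ we have $\Cl_3^0=\HM$ and $E\simeq\Lambda^2E$. A parallel structure is therefore the same as a QK structure $S=\f(\Lambda^2E)\simeq E$. It is flat exactly when $S$ has a global parallel frame, that is, when $S$ is spanned by a hyper-K\"ahler structure.
\end{exe}

\begin{exe}\label{r4}
For $r=4$, the group $\PSO(4)=\SO(3)\times\SO(3)$ acts factor by factor on $\Cl^0_4=\HM\oplus\HM$. Thus $E$ amounts to a pair of oriented Euclidean bundles $\Lambda^2_\pm E$ of rank $3$, which we label by the sign of $\omega$ on the corresponding ideal.

If the structure is parallel, $v$ is a parallel symmetric involution. By the de Rham theorem $M=M^+\times M^-$, with $v=\pm\id$ on $TM^\pm$. The bundle $\Lambda^2_\pm E$ acts trivially on $TM^\mp$. If $M^\pm$ is not a point, it acts on $TM^\pm$ as a parallel quaternionic structure, so it is the pull-back of a QK structure $S^\pm$ on $M^\pm$.

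Conversely, two QK structures define in this way a parallel structure of rank $4$ on the product. If a factor is a point, the corresponding bundle and its connection are arbitrary. By Example \ref{r3}, a flat structure exists exactly when $M$ is hyper-K\"ahler or a product of two hyper-K\"ahler manifolds.
\end{exe}

\section{Curvature and classification}\label{s3}

Throughout Subsections \ref{ss1} and \ref{ss2} we assume $r\ge5$. In particular $n$ is a multiple of $8$.

\subsection{Algebraic curvature tensors}\label{ss1}
Fix a module $V$ with orthonormal basis $\{X_a\}$. For a subspace $\mathfrak a\subset\so(V)$, let $\K(\mathfrak a)$ be the space of skew-symmetric bilinear maps $(X,Y)\mapsto R_{X,Y}\in\mathfrak a$ satisfying the first Bianchi identity. Every such $R$ has the pair symmetry $\la R_{X,Y}Z,W\ra=\la R_{Z,W}X,Y\ra$.

\begin{elem}\label{flat}
$\K(\cc)=0$.
\end{elem}

\begin{proof}
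Let $R\in\K(\cc)$, and let $V^\pm$ be the eigenspaces of the symmetric involution $J_{\{1,2,3,4\}}$. Every $R_{Z,W}$ preserves $V^\pm$. By pair symmetry, $R_{X,Y}=0$ for $X\in V^+$ and $Y\in V^-$. If $X,Y\in V^\pm$, the Bianchi identity now shows that $R_{X,Y}$ vanishes on $V^\mp$. But $R_{X,Y}$ commutes with $J_{15}$, which exchanges $V^+$ and $V^-$. Hence $R_{X,Y}=0$.
\end{proof}

Now let $R\in\K(\hh)$. Define the Ricci endomorphism and the curvature operator $\hat R:\so(V)\to\hh$ by
$$\Ric(X):=\sum_aR_{X,X_a}X_a,\qquad \hat R(A):=\frac12\sum_aR_{AX_a,X_a}.$$
For $A\in\so(V)$ we have
\begin{equation}\label{sym}
\la R_{X,Y},A\ra=-2\la\hat R(A)X,Y\ra,\qquad
\hat R(A)X=\sum_aR_{X,X_a}AX_a.
\end{equation}
The first formula is pair symmetry. The second follows from the Bianchi identity $R_{AX_a,X_a}X=R_{X,X_a}AX_a-R_{X,AX_a}X_a$, since $\sum_aR_{X,AX_a}X_a=-\sum_aR_{X,X_a}AX_a$.

For $i\ne j$, define $T_{ij}=T_{ji}\in\End(V)$ by $\hat R(J_{ij})=\frac n2J_{ij}T_{ij}$. By the first formula in \eqref{sym}, the decomposition of $R_{X,Y}$ along $\kk\oplus\cc$ is
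\begin{equation}\label{dec}
R_{X,Y}=-\sum_{i<j}\la J_{ij}T_{ij}X,Y\ra J_{ij}+C_{X,Y},\qquad C_{X,Y}\in\cc.
\end{equation}
The unknown term $C$ drops out of the next formula.

\begin{elem}\label{key}
If $|I|\equiv2\pmod4$, then
\begin{equation}\label{cut}
\hat R(J_I)=J_I\Big(\Ric-2\sum_{i\in I,\ j\notin I}T_{ij}\Big).
\end{equation}
\end{elem}

\begin{proof}
Since $J_I$ is skew-symmetric and commutes with $\cc$, formulas \eqref{sym} and \eqref{dec} give
$$\hat R(J_I)X-J_I\Ric(X)=\sum_a[R_{X,X_a},J_I]X_a=-\sum_{i<j}[J_{ij},J_I]J_{ij}T_{ij}X.$$
If exactly one of $i,j$ lies in $I$, then $[J_{ij},J_I]J_{ij}=-2J_IJ_{ij}^2=2J_I$. Otherwise the commutator is zero.
\end{proof}

The classification in dimension $n>8$ rests on the cases $|I|=2$ and $|I|=6$.

\begin{epr}\label{main}
Let $r\ge5$, $n>8$ and $R\in\K(\hh)$.
\begin{enumerate}
\item[(a)] $\Ric$ is a multiple of the identity.
\item[(b)] If the scalar curvature $\tr(\Ric)$ vanishes, then $R=0$. Hence an element of $\K(\hh)$ is determined by its scalar curvature.
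\item[(c)] If $R\ne0$, then either $r\in\{5,6\}$, or $r=8$ and $v=\pm\id$, or $r\in\{9,10,12,16\}$ and $V$ is irreducible of dimension $16(r-8)$.
\end{enumerate}
\end{epr}

\begin{proof}
(a) Put $S_i:=\sum_{j\ne i}T_{ij}$. For $I=\{i,j\}$, formula \eqref{cut} reads
\begin{equation}\label{two}
\Big(\frac n2-4\Big)T_{ij}+2S_i+2S_j=\Ric.
\end{equation}
Fix $j\ne k$. Subtract the equation for $\{i,k\}$ from that for $\{i,j\}$, and sum over $i\ne j,k$. This yields $\big(\frac n2-4+2(r-2)\big)(S_j-S_k)=0$, so all $S_i$ are equal. As $n\ne8$, equation \eqref{two} shows that all $T_{ij}$ are equal to one endomorphism $T$, and that
\begin{equation}\label{ric}
\Ric=\Big(\frac n2+4r-8\Big)T.
\end{equation}
In particular $T$ is symmetric. Since $J_{ij}T=\frac2n\hat R(J_{ij})$ is skew-symmetric, $T$ commutes with every $J_{ij}$. Now $J_{12}T$ belongs to $\hh$, and by Lemma \ref{orth} it is orthogonal to $\cc$ and to all $J_{kl}$ with $\{k,l\}\neq\{1,2\}$. Therefore $T=t\,\id$ for some $t\in\RM$.

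(b) If $\tr(\Ric)=0$, then $t=0$. By \eqref{dec} we get $R\in\K(\cc)$, and Lemma \ref{flat} applies.

(c) By (b) we have $t\ne0$. Assume $r\ge7$ and take $I=\{1,\dots,6\}$. The sum in \eqref{cut} has $6(r-6)$ terms, so \eqref{ric} gives
$$\hat R(J_I)=t\Big(\frac n2+4r-8-12(r-6)\Big)J_I=\frac t2\big(n-16(r-8)\big)J_I.$$
Thus either $J_I\in\hh$ or $n=16(r-8)$.

In the first case, Lemma \ref{orth} forces $r=8$ and $J_I\in\RM J_{78}$. Then the involution $v=J_IJ_{78}$ is scalar, so $v=\pm\id$.

In the second case, $m:=r-8$ is positive and $N_0(r)=16N_0(m)$ divides $n=16m$. By \eqref{N0}, we have $N_0(m)=m$ for $m=1,2,4,8$, and $N_0(m)>m$ for all other $m$. Hence $r\in\{9,10,12,16\}$ and $n=N_0(r)$.
\end{proof}

\subsection{Holonomy}\label{ss2}
Let $G\subset\SO(V)$ be the connected subgroup with Lie algebra $\hh$. It acts on $\kk\simeq\so(r)$ by inner automorphisms, which defines a morphism $\rho:G\to\PSO(r)$.

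\begin{epr}\label{hol}
A module structure on $V=T_xM$ extends to a parallel even Clifford structure on $M$ if and only if the holonomy algebra at $x$ is contained in $\hh$. The extension is then associated with the holonomy bundle through $\rho$. It is flat if and only if $M$ is flat.
\end{epr}

\begin{proof}
For a parallel structure, the sub-bundle $\f(\Lambda^2E)$ is parallel. So the holonomy algebra normalizes $\kk$, and lies in $\hh$. Since $\PSO(r)$ acts faithfully on $\Lambda^2\RM^r\simeq\kk$, parallel transport in $E$ is determined by parallel transport in $TM$. This identifies $E$ with the bundle associated through $\rho$.

Conversely, if the holonomy algebra lies in $\hh$, then the connected holonomy group lies in $G$. The morphism $\f:\Cl^0_r\to\End(V)$ is $G$-equivariant on $\Lambda^2\RM^r$ by the definition of $\rho$, hence on the whole algebra. It therefore induces a parallel morphism of the associated bundles.

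Finally, the curvature of $E$ is $\rho_*(R_{X,Y})$, and $\ker\rho_*=\cc$. By Lemma \ref{flat}, it vanishes only if $R=0$.
\end{proof}

\subsection{The classification}
Ranks $r\le4$ were settled in Examples \ref{r2}--\ref{r4}. Let $r\ge5$. By Proposition \ref{hol}, if the structure is flat then $M$ is flat, and so is isometric to the module $T_xM$. Conversely, any module of any rank carries a flat structure with $E$ trivial. It remains to consider non-flat manifolds.

\medskip
{\bf Case 1. $n=8$.} By \eqref{N0}, we have $5\le r\le8$ and $V$ is irreducible. For $r=5,6,7,8$, the algebra $\kk$ is $\spp(2)$, $\su(4)$, $\spin(7)$, $\so(8)$ (the last by dimension), and the commutant of $\Cl^0_r$ is $\HM$, $\CM$, $\RM$, $\RM$. Therefore
$$G=\Sp(2)\cdot\Sp(1),\qquad\U(4),\qquad\Spin(7),\qquad\SO(8)$$
respectively. By Proposition \ref{hol}, a parallel structure of rank $r$ exists exactly when the holonomy group is conjugate to a subgroup of the corresponding $G$.

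\medskip
{\bf Case 2. $n>8$.} We first check existence on the symmetric spaces $M_0$ in the last seven rows of Table 2.

The tangent spaces of the three Grassmannians are the spaces of quaternionic $2\times k$, complex $4\times k$ and real $8\times k$ matrices. The ideals $\spp(2)$, $\su(4)$, $\so(8)$ of the isotropy algebras act by left multiplication. By Case 1, each column is a module of rank $5$, $6$, $8$ respectively, whose algebra $\kk$ is that ideal. For the four Rosenfeld planes, the ideal $\spin(r)$ of the isotropy algebra acts on the tangent space as on an irreducible $\Cl^0_r$-module \cite[Theorem 6.1]{Ad}.

In all seven cases the isotropy algebra, which contains the holonomy algebra, normalizes $\kk$. By Proposition \ref{hol}, $M_0$ carries a parallel structure of rank $r$. So does its non-compact dual, which has the same isotropy representation and the opposite curvature. After rescaling, these models realize every pair $(r,n)$ allowed by Proposition \ref{main}\,(c), with every non-zero value of the scalar curvature.

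Now let $M$ be non-flat and carry a parallel structure. At each point $R\in\K(\hh)$. By Proposition \ref{main}\,(a) and Schur's lemma, the scalar curvature is constant, and by (b) it is non-zero. The algebras $\hh$ form a parallel sub-bundle of $\End(TM)$. So for each vector $Z$, the tensor $\nabla_ZR$ lies in $\K(\hh)$, and its scalar curvature is zero. By (b) again, $\nabla R=0$.

By (c), there is a model $M_0$ with the same rank, dimension and scalar curvature as $M$. Choose $x\in M$ and $o\in M_0$. If $4$ divides $r$, then (c) shows that $v=\pm\id$ on each of $T_xM$ and $T_oM_0$. We make the two signs agree by replacing $e_1$ with $-e_1$ in one module if necessary, which does not change $\kk$. In all cases the two tangent spaces are now modules of equal dimension over the same simple algebra, so there is a module isomorphism $F:T_xM\to T_oM_0$. Since $F^*F$ commutes with all $J_{ij}$, we may replace $F$ with $F(F^*F)^{-1/2}$ and assume that $F$ is an isometry.

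By (b), $F$ maps the curvature tensor of $M$ to that of $M_0$. A linear isometry with this property, between tangent spaces of complete simply connected manifolds with $\nabla R=0$, is the differential of a global isometry \cite[Ch.~VI, \S7]{KN}. Hence $M$ is isometric to $M_0$.

\medskip
Together with the Appendix, which supplies the column ``type of $E$'', this proves the following.

\begin{ath}[Moroianu--Semmelmann]\label{class}
Let $M$ be a complete simply connected Riemannian manifold and let $r\ge2$.
\begin{enumerate}
\item[(i)] $M$ carries a flat even Clifford structure of rank $r$ if and only if it appears in Table $1$.
\item[(ii)] If $M$ carries a non-flat parallel even Clifford structure of rank $r$, then, up to scaling, it appears in Table $2$ or is the non-compact dual of a space in the last seven rows. Conversely, each of these manifolds carries a parallel structure of the indicated rank.
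\end{enumerate}
For $r\ge5$ a parallel structure is flat exactly when $M$ is flat. For $r\le4$ the flat ones are described in Examples $\ref{r2}$--$\ref{r4}$.
\end{ath}

\begin{center}\small
\begin{tabular}{|r|l|c|}\hline
$r$ & $M$ & $\dim M$\\ \hline\hline
2 & K\"ahler & $2m$\\ \hline
3, 4 & hyper-K\"ahler & $4q$\\ \hline
4 & product of two hyper-K\"ahler manifolds & $4(q^++q^-)$\\ \hline
any & flat $\Cl^0_r$-module & multiple of $N_0(r)$\\ \hline
\end{tabular}

\smallskip
Table 1. Flat structures.
\end{center}

\medskip

\begin{center}\footnotesize
\begin{tabular}{|r|l|c|l|}\hline
$r$ & $M$ & $\dim M$ & type of $E$\\ \hline\hline
2 & K\"ahler & $2m$ & can be chosen linear\\ \hline
3 & QK & $4q$ & linear\\ \hline
4 & product of two QK (one may be a point) & $4(q^++q^-)$ & Proposition \ref{type}\,(b)\\ \hline\hline
5 & QK & 8 & linear\\ \hline
6 & K\"ahler & 8 & linear iff $M$ is spin\\ \hline
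7 & holonomy contained in $\Spin(7)$ & 8 & linear\\ \hline
8 & arbitrary & 8 & linear iff $M$ is spin\\ \hline\hline
5 & $\Sp(k+2)/\Sp(k)\times\Sp(2)$ & $8k$, $k\ge2$ & linear\\ \hline
6 & $\SU(k+4)/\mathrm S(\U(k)\times\U(4))$ & $8k$, $k\ge2$ & strictly projective\\ \hline
8 & $\SO(k+8)/\SO(k)\times\SO(8)$ & $8k$, $k\ge2$ & strictly projective\\ \hline\hline
9 & $\Ca\PM^2=\F_4/\Spin(9)$ & 16 & linear\\ \hline
10 & $(\CM\otimes\Ca)\PM^2=\E_6/\Spin(10)\cdot\U(1)$ & 32 & strictly projective\\ \hline
12 & $(\HM\otimes\Ca)\PM^2=\E_7/\Spin(12)\cdot\SU(2)$ & 64 & strictly projective\\ \hline
16 & $(\Ca\otimes\Ca)\PM^2=\E_8/\Spin^+(16)$ & 128 & strictly projective\\ \hline
\end{tabular}

\smallskip
{\small Table 2. Non-flat parallel structures. On the non-compact duals, $E$ is linear.}
\end{center}

\section{Appendix. The type of the Clifford bundle}

The list of manifolds does not depend on this appendix, whose only aim is to decide when $E$ is linear.

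\begin{epr}\label{type}
Consider a parallel structure on a complete simply connected manifold $M$.
\begin{enumerate}
\item[(a)] $E$ is linear if $r$ is odd, if the structure is flat, or if $M$ is contractible. For $r=2$ it can be chosen linear.
\item[(b)] Let $r=4$. If neither $M^+$ nor $M^-$ is a point, then $E$ is linear if and only if $w_2(S^+)=0$ and $w_2(S^-)=0$. Otherwise $E$ can be chosen linear.
\item[(c)] If $n=8$ and $r\in\{6,8\}$, then $E$ is linear if and only if $M$ is spin.
\item[(d)] If $M$ is compact, $n>8$ and $r\ge6$ is even, then $E$ is strictly projective.
\end{enumerate}
\end{epr}

\begin{proof}
(a) For odd $r$ we have $\PSO(r)=\SO(r)$. In the next two cases the principal bundle is trivial. For $r=2$, see Example \ref{r2}.

(b) The obstruction to lifting from $\SO(3)\times\SO(3)$ to $\SO(4)$ is $w_2(\Lambda^2_+E)+w_2(\Lambda^2_-E)$. The two terms are pulled back from different factors of $M$, so the sum vanishes only if both do. If one factor is a point, we may take $\Lambda^2_+E\simeq\Lambda^2_-E$.

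(c) Here $G$ is $\U(4)$ or $\SO(8)$. Suppose that $\rho$ lifts to a morphism $\tilde\rho:G\to\SO(r)$. Then $\tilde\rho$ is trivial on $\exp\cc$, and $\tilde\rho\circ\f$ is the standard covering $\Spin(r)\to\SO(r)$, which sends $\pm\omega$ to $-I$. This is impossible: for $r=6$ we have $\f(\omega)=\exp(\frac\pi2v)\in\exp\cc$, and for $r=8$ one of $\f(\pm\omega)$ is the identity.

So $\SO(r)\to\PSO(r)$ pulls back under $\rho$ to a connected double cover of $G$. As $\pi_1(G)$ is cyclic and maps onto $\pi_1(\SO(8))$, the only such cover is the one induced by $\Spin(8)\to\SO(8)$. The obstruction to lifting $E$ is thus $w_2(M)$.

(d) By Case 2 and Proposition \ref{hol}, we may assume that $M=U/K$ is a compact model with its homogeneous structure. Take $U$ simply connected. Then $K$ is connected and contains a maximal torus of $U$, and $E$ is associated with $U\to M$ through a morphism $\rho:K\to\PSO(r)$.

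Suppose that $E$ is linear. Then the composition $\pi_2(M)\to\pi_1(K)\to\pi_1(\PSO(r))$ factors through $\pi_1(\SO(r))$. The first arrow is onto, so $\rho$ lifts to a representation $K\to\SO(r)$. Its weights $\pm\varepsilon_i$ are then integral weights of $U$. Normalize the invariant scalar product so that the $\varepsilon_i$ are orthonormal. The roots $\pm\varepsilon_i\pm\varepsilon_j$ of $\so(r)$ are roots of $U$ of square length $2$.

Some weight $\alpha$ of the isotropy representation is also a root of square length $2$. Indeed, all roots of $\SU(k+4)$, $\E_6$, $\E_7$, $\E_8$ have the same length. For $\Spin(k+8)$ with $k\ge2$, the roots of $\so(8)$ are long, and some long roots are not roots of $K$. The component of $\alpha$ along $\so(r)$ is a spin weight $\frac12(\pm\varepsilon_1\pm\dots\pm\varepsilon_{r/2})$. Hence $2\la\varepsilon_1,\alpha\ra/|\alpha|^2=\pm\frac12$, which contradicts the integrality of $\varepsilon_1$.
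\end{proof}

\begin{ere}
Parts (c) and (d) contain all the entries ``projective'' of \cite[Table 2]{MS} with $r\ge5$. Part (d) also covers even $k$ in rank $8$ and the ranks $10$, $12$, $16$, which are left unmarked there. See \cite{AGH} for the related structure groups.

The entries of that table for $r=3,4$ say that $E$ is projective unless the factors are quaternionic projective spaces. They require positive scalar curvature, as the contractible quaternionic hyperbolic spaces show, and $4$-dimensional factors must be taken anti-self-dual and Einstein. For $r=3$, where $E$ is always linear, the entry has to be read as a statement about lifting $E$ to $\Sp(1)$. With this reading, both entries follow from (b) and the known fact that $\HM\PM^q$ is the only complete QK manifold of positive scalar curvature with $w_2(S)=0$ (\cite{Sa}; for $q=1$ see \cite[Theorem 13.30]{Bes}).
\end{ere}

\end{document}
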